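\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Var}{Var}

\title{A Local Limit Theorem for Every Subgraph Count in $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We find the local limit law of the number of copies of an arbitrary fixed graph $H$ in $G(n,p)$, for fixed $p\in(0,1)$. This was previously known for connected $H$. If $H$ has a component on at least four vertices, the point probabilities are Gaussian up to a periodic factor depending only on $H$. For all other graphs we decide exactly when the local central limit theorem holds, in both the $\ell^\infty$ and $\ell^1$ senses. The answer can depend on the arithmetic of $p$: the number of pairs of vertex-disjoint two-edge paths obeys a local central limit theorem if and only if $p$ is irrational. We deduce that matchings are the only counterexamples to the anticoncentration conjecture of Fox, Kwan and Sauermann.
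\end{abstract}
\maketitle

\section{Introduction}
Subgraph counts are among the oldest objects in the theory of random graphs, and Ruci\'nski \cite{Ruc} determined exactly when they are asymptotically normal. A central limit theorem, however, only describes intervals whose length is comparable to the standard deviation. Berkowitz \cite{Ber} asked for the distribution itself, and found it for cliques when the edge probability is constant. In that regime the general problem is the following.

\begin{question}\label{q}
Fix a graph $H$ and $p\in(0,1)$. How likely is $G(n,p)$ to contain exactly $x$ copies of $H$?
\end{question}

Sah and Sawhney \cite{SS} showed that the answer is Gaussian when $H$ is connected, and that it is not Gaussian when $H$ consists of two disjoint edges. We answer Question \ref{q} for every $H$.

Isolated vertices only multiply the count by a binomial coefficient, so we assume that $H$ has none. Let $h$ be the number of vertices of $H$. Let $X_H$ be the number of copies of $H$ in $G(n,p)$, with mean $\mu$ and standard deviation $\sigma=\Theta(n^{h-1})$. Write $\N$ for the standard normal density, and for $x\in\Z$ put
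$$\tilde x:=\frac{x-\mu}{\sigma},\qquad \Delta(x):=\sigma\Pr[X_H=x]-\N(\tilde x).$$
The local central limit theorem (LCLT) \emph{holds in $\ell^\infty$} if $\sup_x|\Delta(x)|\to0$. It \emph{holds in $\ell^1$} if $\sigma^{-1}\sum_x|\Delta(x)|\to0$. The first property implies the second.

\begin{thm}\label{large}
Suppose that $H$ is connected or has a component with at least four vertices. There are an integer $g\ge1$ and a $g$-periodic function $\Sg_H$, both depending only on $H$, such that for every $\eps>0$, uniformly in $x\in\Z$,
$$\Pr[X_H=x]=\frac{\Sg_H(x)}{\sqrt{2\pi}\,\sigma}e^{-\frac{(x-\mu)^2}{2\sigma^2}}+O\left(\frac1{\sigma n^{1/2-\eps}}\right).$$
Moreover $\Sg_H(x)=g\lim_{n\to\infty}\Pr[X_H\equiv x \bmod g]$. In particular the LCLT holds, in either sense, if and only if $X_H$ is asymptotically uniform modulo $g$.
\end{thm}

The proof gives finite formulas for $g$ and $\Sg_H$. Often $g=1$ (Lemma \ref{gone}), but $\Sg_H$ is nonconstant for infinitely many $H$ (Example \ref{parity}). We do not have a closed list of these graphs.

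The graphs not covered by Theorem \ref{large} behave quite differently. Let $P_j$ be the path on $j$ vertices, and let $+$ denote disjoint union.

\begin{thm}\label{small}
Let $H=aK_2+bP_3+cK_3$ with $a+b+c\ge2$. The LCLT holds in exactly the following cases.
\begin{center}
\begin{tabular}{l|l|l}
 & in $\ell^\infty$ & in $\ell^1$\\ \hline
$b=c=0$ & for no $p$ & for no $p$\\
$b=0$, $c\ge1$ & for all $p$ & for all $p$\\
$a=c=0$ & if and only if $p\notin\mathbb{Q}$ & if and only if $p\notin\mathbb{Q}$\\
$a,b\ge1$, $c=0$ & for no $p$ & for all $p$\\
$b,c\ge1$ & if and only if $p\notin\mathbb{Q}$ & for all $p$
\end{tabular}
\end{center}
\end{thm}

Where the LCLT fails, formulas \eqref{smoothed} and \eqref{theta} describe what replaces it.

Fox, Kwan and Sauermann \cite{FKS} conjectured that $\max_x\Pr[X_H=x]=O(n^{1-h})$ for every $H$ without isolated vertices. The example of two disjoint edges refutes this \cite{SS}. We show that matchings are the only exceptions, and we find the correct order for them too.

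\begin{thm}\label{anti}
If $H$ is a matching with at least two edges, then $\max_x\Pr[X_H=x]=\Theta(n^{3/2-h})$. For every other $H$ we have $\max_x\Pr[X_H=x]=\Theta(n^{1-h})$.
\end{thm}

Two special cases illustrate the classification.

\begin{cor}\label{cases}
A disjoint union of cliques satisfies the LCLT in both senses for all $p$, unless it is a matching with at least two edges. The same conclusion holds for any number of disjoint copies of a connected graph other than $K_2$ and $P_3$.
\end{cor}

\subsection{Related Results}
For constant $p$, the LCLT was proved for triangles by Gilmer and Kopparty \cite{GK}, for cliques by Berkowitz \cite{Ber}, and for connected graphs by Sah and Sawhney \cite{SS}. The connected case of Theorem \ref{large} is their theorem. Sah, Sawhney and Zhu \cite{SSZ} later proved a joint local limit theorem for connected counts, expressed in the graph factors of Janson \cite{Jan}. This is the closest earlier work. Since $X_H$ is a polynomial in connected counts, it turns Question \ref{q} into a problem about lattice points on a hypersurface.

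Kolaitis and Kopparty \cite{KK} showed that connected counts are jointly equidistributed in residue classes. DeMarco and Redlich \cite{DR} studied the residues of disconnected counts by gluing components together, and settled the case of two components. Lemma \ref{gone} uses their gluing idea. Local oscillations of theta function type are known for counts of arithmetic progressions \cite{BSS,SS}.

For $p\to0$, which we do not consider, see \cite{RR,AM} for triangles and \cite{CHZ} for cliques.

\subsection{High Level Overview of Techniques}
\subsubsection{One scale for each number of vertices}
We expand $X_H$ as a polynomial in the factors of connected graphs. The factors on $j$ vertices move $X_H$ in steps of some size $n^{d_j}$, over a range of size $S_j=n^{d_j+j/2}$. We show that they make the characteristic function of $X_H$ tiny for $1/S_j\ll|t|\ll n^{-d_j}$.

If $H$ has a component on at least four vertices, these frequency windows overlap. If its largest component has three vertices, the windows for $j=3$ and $j=4$ only touch. For matchings there is a gap between the windows for $j=2$ and $j=3$.

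\subsubsection{Removing the products}
When $H$ is disconnected, the terms on $j$ vertices can be swamped by products of smaller counts, and decoupling does not remove such products. But the smaller counts take only polynomially many values. An arbitrary function of them can therefore be replaced by a linear one at polynomial cost. The decoupling and Taylor expansion method of \cite{Ber}, with vertex classes as in \cite{SS,SSZ}, then saves more than any power of $n$.

\subsubsection{When two windows only touch}
Here we reduce to counting triples (edges, two-edge paths, triangles) that lie within bounded distance of a surface in $\R^3$. The count has the Gaussian value unless the slopes of the surface are very close to rationals with small denominator.

\begin{example}
Here is the heuristic for $H=2P_3$. With the number of edges fixed, one more copy of $P_3$ increases $X_H$ by about $\nu=p^2n^3/2$. With the number of copies of $P_3$ fixed, one more edge increases $X_H$ by about $16p\nu$. Everything else contributes Gaussian noise of order $\nu$. For irrational $p$ the set $\nu(\Z+16p\Z)$ is dense. For rational $p$ it is a lattice, and noise comparable to its spacing does not erase it.
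\end{example}

\subsection{Organization of this Paper}
Section \ref{prelim} fixes notation. Section \ref{main} derives the main results from three propositions. Section \ref{props} gives the expansion of $X_H$, and Section \ref{decsec} proves the general decoupling estimate. Section \ref{chf} applies it to the characteristic function, and Section \ref{smallsec} treats graphs with small components. Two auxiliary proofs are in the appendices.

\section{Preliminaries and Notation}\label{prelim}
\subsection{Graphs and asymptotics}
We identify a graph $F$ with its edge set. It has $|F|$ edges and $v(F)$ non-isolated vertices. The components of $H$ are $H_1,\dots,H_k$. Let $\C_j$ be the set of connected graphs on $j\ge2$ vertices, up to isomorphism. A function is \emph{below level $j$} if it depends only on $n$, $p$ and the counts $X_F$ with $F\in\C_2\cup\dots\cup\C_{j-1}$.

Implicit constants may depend on $H$, $p$ and a small fixed $\eps\in(0,1/100]$. A quantity is \emph{negligible} if it is $O_A(n^{-A})$ for every $A$. We write $\ee(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. With $\varphi(t):=\E\,\ee(tX_H)$, Fourier inversion reads
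$$\Pr[X_H=x]=\int_{\R/\Z}\varphi(t)\ee(-tx)\,dt.$$

\subsection{Graph factors}
Let $x_e$ be the indicator of the edge $e$. Put $\chi_e=x_e-p$ and $\chi_S=\prod_{e\in S}\chi_e$. The \emph{factor} of $F$ is $\gamma_F=\sum_S\chi_S$, summed over the copies $S$ of $F$ in $K_n$. Factors of non-isomorphic graphs are orthogonal, and $\sigma_F:=\|\gamma_F\|_2=\Theta(n^{v(F)/2})$.

\subsection{Concentration and decoupling}
Let $Y$ be a polynomial of bounded degree in independent copies of a fixed, finitely supported random variable. Hypercontractivity \cite[Theorem 10.21]{OD} gives $\|Y\|_q=O_q(\|Y\|_2)$ for each $q$. Hence $\Pr[|Y|>n^\delta\|Y\|_2]$ is negligible for each fixed $\delta>0$.

We use decoupling in the following form, which is $r$ applications of Cauchy--Schwarz (compare \cite[Section 5]{Ber}). If $Z_1,\dots,Z_r$ are independent, $Z_i^0,Z_i^1$ are independent copies of $Z_i$, and $P$ is real valued, then
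\begin{equation}\label{dec}
|\E\,\ee(P(Z_1,\dots,Z_r))|^{2^r}\le\E\,\ee\Big(\sum_{s\in\{0,1\}^r}(-1)^{s_1+\dots+s_r}P(Z_1^{s_1},\dots,Z_r^{s_r})\Big).
\end{equation}

The next variance bound is proved in Appendix \ref{appA}.

\begin{lem}\label{var}
Put independent, uniformly bounded, mean zero variables $\xi_e$ on the edges of a complete graph with $O(w)$ vertices. Let $\mathcal A,\mathcal A'$ be families of copies of fixed connected graphs $F,F'$. Put $W_e=\sum_{A\in\mathcal A:\,e\in A}\prod_{f\in A\setminus\{e\}}\xi_f$, and define $W'_e$ from $\mathcal A'$ in the same way. Then for any set of edges $B$,
$$\Var\Big(\sum_{e\in B}W_eW_e'\Big)=O\big(w^{v(F)+v(F')-1}\big).$$
\end{lem}

\section{Main Results}\label{main}
We state three propositions and deduce the theorems from them. The first is proved in Section \ref{chf} and the other two in Section \ref{smallsec}.

\begin{prop}\label{arcs}
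Let $H$ be as in Theorem \ref{large}. There are $g\ge1$ and $A_0,\dots,A_{g-1}\in\mathbb C$, depending only on $H$, such that:
\begin{enumerate}
\item $\varphi(t)$ is negligible unless $t$ is within $n^\eps/\sigma$ of $g^{-1}\Z$;
\item $\varphi(r/g+t)-A_r\varphi(t)$ is negligible for $|t|\le n^\eps/\sigma$;
\item $\varphi(t)=\ee(t\mu)e^{-2\pi^2\sigma^2t^2}+O(n^{\eps-1/2})$ for $|t|\le n^\eps/\sigma$.
\end{enumerate}
\end{prop}

Next let $H=aK_2+bP_3+cK_3$ be disconnected, and put $\kappa=4\sum_{i<j}|H_i||H_j|>0$. When $b+c\ge1$, define two slopes depending on a real parameter $\lambda$:
\begin{equation}\label{slopes}
(\rho_1,\rho_2)=\begin{cases}
\Big(\frac pb\big(a(n-2+\lambda+\frac\kappa b)+2\kappa\big),\ 0\Big)&\text{if }c=0,\\[6pt]
\Big(\frac{p^2}{3c}\big(a(n-2+2\lambda)+2\kappa\big),\ \frac p{3c}\big(b+\frac{b\lambda-\kappa}n\big)\Big)&\text{if }c\ge1.
\end{cases}
\end{equation}
For integers $\ell\ge1$ put $R_\ell=n^{1/2}\|\ell\rho_1\|+n^{3/2}\|\ell\rho_2\|$.

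\begin{prop}\label{res}
Let $H=aK_2+bP_3+cK_3$ be disconnected, with $b+c\ge1$. Uniformly in $x$,
$$\sigma\Pr[X_H=x]=O(\N(\tilde x))+o(1).$$
There are also a length $\nu=\Theta(n^{h-3})$ and a smooth function $\lambda=\lambda_n(x)$ with the following properties. For bounded $\tilde x$ we have $\lambda=\sqrt{2(1-p)/p}\,\tilde x+o(1)$ and $d\lambda/dx=\Theta(1/\sigma)$. Along any sequence of pairs $(n,x)$ with $n\to\infty$ and $\tilde x$ bounded:
\begin{enumerate}
\item if $R_\ell\to\infty$ for every fixed $\ell\ge1$, then $\Delta(x)\to0$;
\item if $R_\ell=O(1)$ for some fixed $\ell\ge1$, then the average of $|\Delta|$ over $[x,x+\nu)\cap\Z$ is $\Omega(1)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{match}
Let $H$ be a matching with at least two edges. Then $\max_x\Pr[X_H=x]=O(n^{3/2-h})$, and some set of $O(n^{h-3/2})$ integers contains $X_H$ with probability at least $1/2$.
\end{prop}

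\begin{proof}[Proof of Theorem \ref{large}]
Put $\Sg_H(x)=\sum_{r=0}^{g-1}A_r\ee(-rx/g)$. By Fourier inversion and Proposition \ref{arcs}, up to a negligible error,
$$\Pr[X_H=x]=\Sg_H(x)\int_{|t|\le n^\eps/\sigma}\varphi(t)\ee(-tx)\,dt=\frac{\Sg_H(x)\N(\tilde x)+O(n^{2\eps-1/2})}\sigma.$$
This suffices because $\eps$ is arbitrarily small. Part (2) at $t=0$ gives $A_r=\lim\varphi(r/g)$, which is the stated formula for $\Sg_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For a matching, half of the mass lies on $o(\sigma)$ integers by Proposition \ref{match}, so both forms fail. In the other cases we use Proposition \ref{res}. Its first assertion lets us restrict to bounded $\tilde x$. To prove the $\ell^1$ form it is enough to show that, for fixed $\ell$ and $C$, the set of $\lambda\in[-C,C]$ with $R_\ell\le C$ is covered by boundedly many intervals of length $o(1)$.

\emph{Case $b=0$, $c\ge1$.} Here $\|\ell\rho_2\|=\Theta(1/n)$, so $R_\ell\to\infty$.

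\emph{Case $a=c=0$.} Here $(\rho_1,\rho_2)=(2\kappa p/b,0)$. If $p$ is irrational, then $R_\ell\to\infty$ for every $\ell$. If $p$ is rational, some $R_\ell$ vanishes for all $x$. Splitting $[\mu,\mu+\sigma]$ into intervals of length $\nu$ shows that even the $\ell^1$ form fails.

\emph{Case $a,b\ge1$, $c=0$.} Now $\rho_1$ is an affine function of $\lambda$ with slope $ap/b$. Consecutive integers $x$ change $\lambda$ by $O(1/\sigma)$. So for each large $n$ there is an $x$ with $\tilde x$ bounded and $R_1=o(1)$, and the $\ell^\infty$ form fails. The condition $R_\ell\le C$ confines $\lambda$ to boundedly many intervals of length $O(n^{-1/2})$, so the $\ell^1$ form holds.

\emph{Case $b,c\ge1$.} If $p$ is irrational, then $\|\ell\rho_2\|$ has a positive limit, so $R_\ell\to\infty$. Suppose that $p$ is rational with denominator $s$. Take $\ell=3bcs^2$ and choose $x$ with $\lambda=\kappa/b+O(1/\sigma)$. Then $R_\ell=o(1)$, so the $\ell^\infty$ form fails. For any fixed $\ell$, the condition $R_\ell\le C$ forces $\lambda=\kappa/b+O(n^{-1/2})$, so the $\ell^1$ form holds.
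\end{proof}

\begin{proof}[Proof of Theorem \ref{anti} and Corollary \ref{cases}]
For matchings both bounds follow from Proposition \ref{match}. For other graphs the upper bound follows from Theorem \ref{large} or Proposition \ref{res}, and the lower bound from Chebyshev's inequality. The corollary combines Theorems \ref{large} and \ref{small} with Lemma \ref{gone} below.
\end{proof}

\section{Properties of the $H$ counting function}\label{props}
\subsection{Expansion in connected counts}
An embedding of $H$ is a tuple of embeddings $\phi_i$ of the $H_i$ with pairwise vertex-disjoint images. Expand $\prod_{i<j}(1-\mathbf 1[\phi_i,\phi_j\text{ meet}])$ as a sum over graphs on $[k]$, and group these graphs by their components. This gives the classical cluster expansion
\begin{equation}\label{cluster}
\aut(H)X_H=\sum_\pi\prod_{B\in\pi}C_B,\qquad C_B=\sum_{(\phi_i)_{i\in B}}\sum_\Gamma(-1)^{|\Gamma|}.
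\end{equation}
Here $\pi$ runs over the partitions of $[k]$, and $\Gamma$ runs over the connected spanning subgraphs of the intersection graph of $(\phi_i)_{i\in B}$.

If a tuple contributes to $C_B$, the union of its images is connected and has at most
$$v_B:=1+\sum_{i\in B}(v(H_i)-1)$$
vertices. So $C_B$ is a fixed integer combination of counts of connected graphs on at most $v_B$ vertices.

Suppose that the union has exactly $v_B$ vertices. Then the incidence graph between the images and their vertices is a tree. The blocks of the intersection graph are cliques, one for each shared vertex, and the inner sum in \eqref{cluster} equals
\begin{equation}\label{sign}
(-1)^{|B|-1}\prod_v(m_v-1)!,
\end{equation}
where $m_v$ is the number of images containing $v$.

Put $J=h-k+1$, and note that $v_B<J$ unless $B=[k]$. We conclude that $X_H=\Pi_H((X_F)_F)$, where $\Pi_H$ is a rational polynomial in the connected counts on at most $J$ vertices. It has no constant term and does not depend on $n$ or $p$. Furthermore
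\begin{equation}\label{top}
X_H=\sum_{F\in\C_J}a_FX_F+(\text{a function below level }J),\qquad a_F=(-1)^{k-1}\sum\prod_v(m_v-1)!.
\end{equation}
The last sum is over the \emph{decompositions} of $F$, that is, the unordered partitions of its edges into pieces isomorphic to $H_1,\dots,H_k$. Some $a_F$ is nonzero, and we define
$$g=\gcd\{a_F:F\in\C_J\}.$$

\begin{lem}\label{gone}
We have $g=1$ if all components of $H$ are cliques, if they are all isomorphic, or if they all have at most three vertices.
\end{lem}
\begin{proof}
In the first case glue the cliques in a chain, with distinct gluing vertices. The pieces of a decomposition must be the blocks of the resulting graph $F$, so $a_F=\pm1$.

In the second case let $D$ be the common diameter. Glue the components in a chain along pairs of vertices at distance $D$, and fix a geodesic of length $kD$ through the gluing vertices. In any decomposition, a piece meets this geodesic in a segment of length at most $D$. So the $k$ segments are the original ones. Their ends are at distance $D$ in the piece, and hence are not cut vertices of it. Each piece therefore lies inside one of the original components, and again $a_F=\pm1$.

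Finally let $H=aK_2+bP_3+cK_3$. Attach a chain of $c$ triangles to a leaf of a tree $T$ with $a+2b$ edges. The triangles must be pieces, so $|a_F|=A(T)$. Here, for any tree, $A(T)$ counts the decompositions into $b$ copies of $P_3$ and some single edges, with weight $\prod_v(m_v-1)!$. A path with $m$ edges has $A=\binom{m-b}b$, which settles the case $a=0$.

For $a\ge1$ and $0\le i\le b$, let $T_i$ be a path with $a+2b-i$ edges, with pendant edges added at $i$ distinct interior vertices. Consider one pendant edge $f$, between the path edges $l$ and $r$. At their common vertex, each of the pairings $lf$, $fr$, $lr$ has weight $1$, and pairing nothing has weight $2$. If $f$ is instead inserted into the path between $l$ and $r$, the options are $lf$, $fr$ and nothing. If $f$ is deleted, the options are $lr$ and nothing. All five have weight $1$. So $A$ of the tree is the sum of the values of $A$ for the two modified trees. Iterating,
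$$A(T_i)=\sum_{s=0}^i\binom is\binom{a+b-s}b.$$
Thus $g$ divides $\binom mb$ for $a\le m\le a+b$. The $b$-th finite difference of these numbers is $1$.
\end{proof}

\subsection{Expansion in graph factors}
Give $n$ weight $1$ and, for connected $F$, give $\gamma_F$ weight $v(F)$. The \emph{leading part} of a polynomial consists of its terms of highest weighted degree. Put $s_F=\aut(F)\gamma_F/n^{v(F)}$ and
$$\tau_F=\sum_{S\subseteq F}p^{|F|-|S|}\prod_{S'\text{ component of }S}s_{S'}.$$

\begin{lem}\label{factors}
For $F\in\C_j$, the count $\aut(F)X_F$ is a polynomial in $n$ and the connected factors, of weighted degree $j$ and with leading part $n^j\tau_F$. Moreover
\begin{equation}\label{tri}
X_F=\gamma_F+\sum_{F'\in\C_j,\ F'\subsetneq F}r_{F,F'}\gamma_{F'}+(\text{a polynomial in $n$ and the connected factors on fewer vertices}),
\end{equation}
where the $r_{F,F'}$ do not depend on $n$. An identity of the same form holds with counts and factors interchanged.
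\end{lem}
\begin{proof}
Let $S$ have components $S_i$. Then $\prod_i\aut(S_i)\gamma_{S_i}-\aut(S)\gamma_S$ is a sum over tuples of overlapping embeddings, each using fewer than $v(S)$ vertices. Remove repeated edges using $\chi_e^2=(1-2p)\chi_e+p(1-p)$. A vertex that becomes isolated contributes a linear factor in $n$. By induction on $v(S)$, the difference is a polynomial in $n$ and the connected factors of weighted degree less than $v(S)$.

Now substitute into the identity
$$\aut(F)X_F=\sum_{S\subseteq F}p^{|F|-|S|}\frac{(n-v(S))!}{(n-j)!}\aut(S)\gamma_S,$$
which comes from $x_e=p+\chi_e$. This gives the leading part and \eqref{tri}. The system \eqref{tri} is unitriangular, so it can be inverted.
\end{proof}

Substituting Lemma \ref{factors} into \eqref{cluster} expands $X_H$ in the connected factors on at most $J$ vertices, with coefficients that are polynomials in $n$. For $2\le j\le J$ write this expansion as
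\begin{equation}\label{split}
X_H=G_j+\sum_{F\in\C_j}c_F\gamma_F+Y_j.
\end{equation}
Here $G_j$ collects the monomials that involve only factors on fewer than $j$ vertices, the middle sum collects the linear terms on $j$ vertices, and $Y_j$ is the rest. Thus $G_j$ is below level $j$. Let $k_j$ be the least size of a set $B$ with $v_B\ge j$, and put
$$d_j=h+1-k_j-j,\qquad S_j=n^{d_j+j/2}.$$

\begin{lem}\label{scales}
We have $\max_{F\in\C_j}|c_F|=\Theta(n^{d_j})$ and $\|Y_j\|_2=O(n^{-1/2}S_j)$. Also $d_J=0$, and
\begin{equation}\label{overlap}
S_{j+1}\ge n^{d_j+1/2}
\end{equation}
for $4\le j<J$. If $H$ is as in Theorem \ref{large}, then \eqref{overlap} holds for $2\le j<J$.
\end{lem}
\begin{proof}
The term of \eqref{cluster} indexed by $\pi$ has weighted degree at most $\sum_Bv_B=h-\sum_B(|B|-1)$. It involves a factor on at least $j$ vertices only if some block has $|B|\ge k_j$. So every monomial outside $G_j$ has weighted degree at most $d_j+j$. Suppose that its factors have $v$ vertices in total. By H\"older's inequality and hypercontractivity its norm is $O(n^{d_j+j-v/2})$. The monomials of $Y_j$ have $v\ge j+1$. This proves both upper bounds.

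A monomial $n^{d_j}\gamma_F$ with $F\in\C_j$ can only come from the leading part of a term in which one block $B$ has size $k_j$ and the others are singletons. By \eqref{sign} and the formula for $\tau$, all coefficients of these leading parts have the sign $(-1)^{k_j-1}$. So there is no cancellation. Choose such a block with $v_B\ge j$, and glue its components into a connected graph on $v_B$ vertices. If $F$ is a connected $j$-vertex subgraph of this graph, then $n^{d_j}\gamma_F$ does occur. This proves the lower bound.

Finally $k_J=k$, and $k_{j+1}-k_j\in\{0,1\}$. Inequality \eqref{overlap} is equivalent to $j\ge2(1+k_{j+1}-k_j)$. This holds for $j\ge4$. For $H$ as in Theorem \ref{large} it also holds for smaller $j<J$, since then $k_{j+1}=k_j=1$.
\end{proof}

\section{Decoupling in the Presence of Smaller Counts}\label{decsec}
The next lemma is our main analytic tool. It is a variant of the estimates in \cite{Ber,SS,SSZ}. What matters for us is that nothing is assumed about the size or form of $G$.

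\begin{lem}\label{decay}
Fix $j\ge2$ and $\delta>0$. Let
$$P=G+\sum_{F\in\C_j}\theta_F\gamma_F+Y.$$
Here $G$ is any real function below level $j$, all $|\theta_F|\le1/2$, and $Y$ is a real polynomial of bounded degree in the $\chi_e$ that is invariant under permutations of the vertices. Put $\Lambda=n^{j/2}\max_F|\theta_F|$. If $\Lambda\ge n^\delta$ and $\|Y\|_2\le n^{-\delta}\Lambda$, then $\E\,\ee(P)$ is negligible, uniformly in $P$. The same holds with $X_F$ in place of $\gamma_F$.
\end{lem}
\begin{proof}
\emph{Step 1: isolating one graph.} Put $\eta=\delta/(4j^2)$, and choose $F\in\C_j$ maximizing $|\theta_F|n^{2\eta|F|}$. Then $|\theta_F|n^{j/2}\ge n^{-\delta/2}\Lambda$, and $|\theta_{F'}|\le n^{-2\eta}|\theta_F|$ whenever $F'\supsetneq F$. In the version with counts, now convert them to factors by \eqref{tri}. In both versions, move the factors of the proper supergraphs of $F$ into $Y$. For large $n$ we obtain
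$$P=G+G'+\theta\gamma_F+Y,\qquad |\theta|\le\tfrac23,\qquad |\theta|n^{j/2}\ge n^\eta,\qquad \|Y\|_2\le n^{-\eta}|\theta|n^{j/2}.$$
Here $G$ is below level $j$, and $G'$ is a linear combination of factors of graphs in $\C_j$ that do not contain $F$.

\emph{Step 2: linearizing $G$.} The function $G$ depends on boundedly many counts, each an integer in $[0,n^j]$. By the discrete Fourier transform, $\ee(G)$ is a combination of $n^{O(1)}$ characters in these counts, with coefficients of modulus at most $1$. So we may assume that $G$ is linear in these counts. Each monomial $\chi_S$ of $G$ then has $v(S)<j$.

\emph{Step 3: rainbow monomials.} Put $u=\lceil(n^{\eta/2}/|\theta|)^{2/j}\rceil$. Then $n^{\eta/j}\le u=o(n)$ and $\theta^2u^j=\Theta(n^\eta)$. Choose disjoint sets $U_v\subset[n]$ of size $u$, one for each vertex $v$ of $F$. For each edge $f$ of $F$, let $B_f$ be the set of edges between the two corresponding sets. Call $\chi_S$ \emph{rainbow} if $S$ meets every $B_f$.

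A rainbow $S$ has a vertex in every $U_v$. If also $v(S)\le j$, then $S$ contains a \emph{transversal} copy of $F$, meaning one that sends each $v$ into $U_v$. So $G+G'$ has no rainbow monomials, and the rainbow monomials of $\gamma_F$ are the transversal copies.

Let $Y_0$ be the rainbow part of $Y$. The coefficient of $\chi_S$ in $Y$ depends only on the isomorphism class of $S$. A fraction $O((u/n)^j)$ of each class is rainbow. Therefore
$$\|Y_0\|_2^2=O\big((u/n)^j\|Y\|_2^2\big)=O(n^{-\eta}).$$

\emph{Step 4: Taylor expansion.} Fix a large integer $r$. In $\E[\ee(P-Y_0)\ee(Y_0)]$, replace $\ee(Y_0)$ by its Taylor polynomial of degree $r-1$. The error is $O(\E|Y_0|^r)=O(n^{-\eta r/2})$. The Taylor polynomial is a sum of $n^{O_r(1)}$ bounded monomials $M$, each involving $O_r(1)$ edges. It thus suffices to show that each $\E[M\ee(P-Y_0)]$ is negligible.

Remove from the sets $U_v$ the vertices touched by $M$. At least $u/2$ vertices remain in each. Choose subsets $B_f'\subseteq B_f$ on the remaining vertices, and condition on all other edges. Now $M$ is constant, and we apply \eqref{dec} to the blocks $B_f'$. Every monomial that misses a block cancels. So the $2^{|F|}$-th power of the modulus of the conditional expectation of $\ee(P-Y_0)$ is at most
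\begin{equation}\label{bias}
\E\,\ee\Big(\theta\sum_A\prod_{e\in A}\xi_e\Big).
\end{equation}
Here $A$ runs over the transversal copies inside $\bigcup_fB_f'$, and each $\xi_e$ is a difference of two independent copies of $x_e$. It remains to choose the $B_f'$ so that \eqref{bias} is negligible.

\emph{Step 5: the case $|\theta|\ge u^{-1/3}$.} Let the $B_f'$ consist of the edges of $\lfloor u/2\rfloor$ vertex-disjoint transversal copies. Since $F$ is connected, their union contains no other copy. Then \eqref{bias} equals
$$\big(1-(2p(1-p))^{|F|}(1-\cos2\pi\theta)\big)^{\lfloor u/2\rfloor}\le\exp(-\Omega(u^{1/3})).$$

\emph{Step 6: the case $|\theta|<u^{-1/3}$.} Keep $w=\lfloor\min(u/2,|\theta|^{-2/(j-1)})\rfloor$ vertices in each $U_v$, and let $B_f'$ contain all edges of $B_f$ between the kept vertices. Then
$$w\ge n^{\Omega(1)},\qquad \theta^2w^j\ge n^{\Omega(1)},\qquad \theta^2w^{j-2}\le1/w.$$
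Fix an edge $f$ of $F$, and write the sum in \eqref{bias} as $\sum_{e\in B_f'}\xi_eW_e$. By orthogonality $\E W_e^2=\Theta(w^{j-2})$. By Lemma \ref{var}, $\Var(\sum_eW_e^2)=O(w^{2j-1})$. By hypercontractivity, outside an event of negligible probability, all $|\theta W_e|\le1/2$ and $\sum_eW_e^2=\Omega(w^j)$. When these hold, the expectation over $(\xi_e)_{e\in B_f'}$ is
$$\prod_{e\in B_f'}\big(1-2p(1-p)(1-\cos2\pi\theta W_e)\big)\le\exp(-\Omega(\theta^2w^j)).$$
This is negligible.
\end{proof}

\section{Bounds for the Characteristic Function}\label{chf}
\begin{lem}\label{minor}
For every $H$, $\varphi(t)$ is negligible if $t$ is at distance at least $n^{-\eps}$ from $g^{-1}\Z$.
\end{lem}
\begin{proof}
We have $\|gt\|\ge n^{-\eps}$, and $g$ is an integer combination of the $a_F$. So $\max_F\|a_Ft\|=\Omega(n^{-\eps})$. Multiply \eqref{top} by $t$ and reduce the coefficients $a_Ft$ modulo $1$. Then apply Lemma \ref{decay}, in the version with counts, with $j=J$ and $Y=0$.
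\end{proof}

\begin{lem}\label{twist}
Put $j_0=2$ if $H$ is as in Theorem \ref{large}. Otherwise put $j_0=4$ and assume that $J\ge4$. Fix numbers $\alpha_F\in[0,1)$ for $F\in\C_2\cup\dots\cup\C_J$, and let $|t|\le n^{-\eps}$. Suppose that $|t|\ge n^\eps/S_{j_0}$, or that $\alpha_F\ne0$ for some $F$ with $v(F)\ge j_0$. Then $\E\,\ee(tX_H+\sum_F\alpha_FX_F)$ is negligible.
\end{lem}
\begin{proof}
Let $j\ge j_0$ be the largest index such that $|t|S_j\ge n^\eps$ or $\alpha$ is not identically zero on $\C_j$. We claim that $|t|n^{d_j}\le n^{-\eps}$. If $j=J$ this holds because $d_J=0$. Otherwise it follows from $|t|<n^\eps/S_{j+1}$ and \eqref{overlap}.

By \eqref{split} and Lemma \ref{factors}, the phase is congruent modulo $1$ to
$$G+\sum_{F\in\C_j}\theta_FX_F+tY_j.$$
Here $G$ is below level $j$, $|\theta_F|\le1/2$, and $\theta_F\equiv\alpha_F+tc_F'$ with $\max_F|c_F'|=\Theta(n^{d_j})$. If $\alpha$ vanishes on $\C_j$, then $\max_F|\theta_F|=\Theta(|t|n^{d_j})$. If not, then $\max_F|\theta_F|=\Theta(1)$. In both cases $\Lambda=\Omega(n^\eps)$, and $\|tY_j\|_2=O(n^{-1/2}\Lambda)$ by Lemma \ref{scales}. So Lemma \ref{decay} applies.
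\end{proof}

\begin{proof}[Proof of Proposition \ref{arcs}]
Since $\Pi_H$ has rational coefficients, $m\mapsto\ee(r\Pi_H(m)/g)$ is a periodic function of the integer vector $m$. It is therefore a finite combination of characters $\ee(\sum_F\alpha_Fm_F)$. Let $A_r$ be the coefficient of the trivial character, which is the mean over a period. It depends only on $H$.

Apply Lemmas \ref{minor} and \ref{twist} with $\eps/2$ in place of $\eps$. For $|t|\le n^{-\eps/2}$, the nontrivial characters contribute negligibly to $\varphi(r/g+t)$, and the trivial one contributes $A_r\varphi(t)$. The latter is also negligible when $|t|\ge n^{\eps/2}/S_2$. Since $S_2=n^{h-1}=\Theta(\sigma)$, this proves (1) and (2).

For (3), take $j=2$ in \eqref{split}. It shows that $X_H-\mu$ differs from $c_{K_2}\gamma_{K_2}$ by $O(n^{-1/2}\sigma)$ in $L^2$. This difference changes the characteristic function by $O(|t|\sigma n^{-1/2})$. The variable $\gamma_{K_2}$ is a centered binomial, so the usual Gaussian estimate for its characteristic function completes the proof.
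\end{proof}

\begin{example}\label{parity}
The factor $\Sg_H$ is nonconstant for $H=(2i+1)K_2+P_4$, $i\ge0$. The case $i=0$ belongs to the two-component analysis of \cite{DR}. Put $H'=2iK_2+P_4$. Counting a copy of $H'$ together with one further edge gives
$$(X_{K_2}-2i-3)X_{H'}=\sum_Fr_FX_F,$$
where $r_F$ is the number of edges of $F$ whose deletion leaves a copy of $H'$. If the new edge is disjoint from $H'$, then $F=H$ and $r_F=2i+1$. Otherwise it creates one of the following components: $P_3$, a second $P_4$, $P_5$, $P_6$, a $4$-cycle, a triangle with a pendant edge, or a subdivided star with legs $(1,1,2)$ or $(1,2,2)$. In each case $r_F\in\{2,4\}$.

So $X_H$ is even whenever $X_{K_2}$ is odd. It is also even when all the counts appearing in $\Pi_H$ are divisible by a suitable even constant. These counts are jointly equidistributed in residue classes, by Lemma \ref{twist} with $t=0$. Hence $\liminf\Pr[X_H\text{ is even}]>1/2$, and the LCLT fails.
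\end{example}

\section{Graphs with Small Components}\label{smallsec}
In this section $H=aK_2+bP_3+cK_3$ is disconnected. Until the proof of Proposition \ref{match} we also assume that $H\ne2K_2$, so that $J\ge4$.

\subsection{Reduction to three counts}
Write $z=(z_1,z_2,z_3)$ for the counts of $K_2,P_3,K_3$. Write $\gamma_1,\gamma_2,\gamma_3$ for their factors and $\sigma_1,\sigma_2,\sigma_3$ for the norms of these factors. With $N=\binom n2$,
\begin{equation}\label{affine}
\begin{aligned}
z_1&=Np+\gamma_1,\\
z_2&=N(n-2)p^2+2p(n-2)\gamma_1+\gamma_2,\\
z_3&=\tfrac13N(n-2)p^3+p^2(n-2)\gamma_1+p\gamma_2+\gamma_3.
\end{aligned}
\end{equation}
We treat $z$ and $\gamma$ as two affine coordinate systems on $\R^3$. Let $\Psi(z)$ be the polynomial $G_4$ from \eqref{split}, and put
$$w(z)=\prod_{i=1}^3\frac{\N(\gamma_i/\sigma_i)}{\sigma_i},\qquad \omega=\Big\|\sum_{F\in\C_4}c_F\gamma_F\Big\|_2.$$
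Note that $\sigma_1\sigma_2\sigma_3=\Theta(n^4)$. By Lemma \ref{scales}, $\omega=\Theta(S_4)$. Here $S_4=n^{h-3}$ if $b+c\ge1$, and $S_4=n^{h-4}$ for matchings.

We need the following weak form of the joint local limit theorem of Sah, Sawhney and Zhu \cite{SSZ}. Appendix \ref{appB} derives it from Lemma \ref{decay}. Order the connected graphs by number of vertices, and then by number of edges.

\begin{lem}\label{joint}
Let $\mathcal D$ be an initial segment of $\C_2\cup\C_3\cup\C_4$. For $m\in\Z^{\mathcal D}$, let $\gamma_F(m)$ be the factor values that Lemma \ref{factors} assigns to the counts $m$. Uniformly in $m$,
$$\Big(\prod_{F\in\mathcal D}\sigma_F\Big)\Pr[X_F=m_F\text{ for all }F\in\mathcal D]=\prod_{F\in\mathcal D}\N(\gamma_F(m)/\sigma_F)+O(n^{-1/3}).$$
\end{lem}

\begin{lem}\label{smooth}
Let $\cZ_x$ be the set of $z\in\Z^3$ with $|\gamma_i|\le n^\eps\sigma_i$ for $i=1,2,3$ and $|\Psi(z)-x|\le n^{2\eps}\omega$. Then
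\begin{equation}\label{smoothed}
\Pr[X_H=x]=\sum_{z\in\cZ_x}\frac{w(z)}\omega\N\Big(\frac{x-\Psi(z)}\omega\Big)+O\Big(\frac{1+|\cZ_x|}{n^{17/4}\omega}\Big).
\end{equation}
\end{lem}
\begin{proof}
By Lemmas \ref{gone}, \ref{minor} and \ref{twist}, $\varphi(t)$ is negligible for $n^\eps/\omega\le|t|\le1/2$. Fix an even Schwartz function $K_0$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $K(y)=(n^\eps/\omega)K_0(n^\eps y/\omega)$. By Fourier inversion, $\Pr[X_H=x]=\E K(X_H-x)$ up to a negligible error.

By hypercontractivity we may restrict to the event that $|\gamma_F|\le n^\eps\sigma_F$ for all connected $F$ on at most four vertices, and that $|Y_4|\le n^{\eps-1/2}\omega$. On this event $K(X_H-x)$ is negligible unless $z\in\cZ_x$.

Fix $z\in\cZ_x$. As the six counts indexed by $\C_4$ range over $\Z^6$, their factors range over a translate of a fixed lattice of covolume $1$, by \eqref{tri}. We make three replacements, and list their costs in units of $n^{-4}\omega^{-1}$.
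\begin{itemize}
\item Drop $Y_4$ from the argument of $K$. Since $|K'|=O(n^{2\eps}/\omega^2)$, Lemma \ref{joint} bounds the cost by $O(n^{9\eps-1/2})$.
\item Replace the joint probabilities by the Gaussian values in Lemma \ref{joint}. This costs $O(n^{7\eps-1/3})$.
\item Replace the sum over the six-dimensional lattice by an integral. Since $\sigma_F=\Theta(n^2)$ and $c_F=O(\omega/n^2)$ for $F\in\C_4$, this costs $O(n^{8\eps-2})$.
\end{itemize}
All three costs are $O(n^{-1/4})$. What remains is $w(z)$ times the convolution of $K$ with the $N(0,\omega^2)$ density, evaluated at $x-\Psi(z)$. The Fourier transform of that density is negligible beyond $n^\eps/\omega$, so convolving with $K$ changes it negligibly.
\end{proof}

\subsection{The shape of $\Psi$}
Put $u=(2z_1/n^2,\,2z_2/n^3,\,6z_3/n^3)$ and $u^*=(p,p^2,p^3)$. On the box $|\gamma_i|\le n^\eps\sigma_i$ we have $u=u^*+O(n^{\eps-1})$.

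\begin{lem}\label{shape}
On a fixed neighbourhood of $u^*$,
$$\log\Psi=\log\frac{n^h}{\aut(H)}+a\log u_1+b\log u_2+c\log u_3-\frac{D(u)}n+O(n^{-2}).$$
Each derivative of the error term with respect to $u$ is also $O(n^{-2})$. The function $D$ is smooth, does not depend on $n$, and satisfies $\nabla D(u^*)=\kappa p^{-2}(-2p,1,0)$.
\end{lem}
\begin{proof}
The polynomial $\Psi$ is obtained from \eqref{cluster} by setting the connected factors on four or more vertices to zero. By \eqref{affine}, $s_{K_2},s_{P_3},s_{K_3}$ are polynomials in $u$ and $1/n$. At $1/n=0$ they become affine functions $s_1,s_2,s_3$ of $u$ which vanish at $u^*$, and $s_2=u_2-2pu_1+p^2$. In particular, a term of weighted degree at most $d$ is $n^d$ times a polynomial in $u$ and $1/n$.

The partition into singletons contributes exactly $n^hu_1^au_2^bu_3^c$ to $\aut(H)\Psi$. The other terms of order $n^{h-1}$ come from partitions with a single pair $\{i,j\}$, when the two images share one vertex. Let $F_{vv'}$ be obtained by identifying a vertex $v$ of $H_i$ with a vertex $v'$ of $H_j$. By Lemma \ref{factors}, the claimed expansion holds with
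$$D=\sum_{i<j}\sum_{v,v'}\frac{\tau_{F_{vv'}}}{\tau_{H_i}\tau_{H_j}}.$$
Here each $\tau$ is evaluated at $s_1,s_2,s_3$, with its other arguments zero.

If $F$ contains $n_1$ edges, $n_2$ copies of $P_3$ and $n_3$ triangles, then
$$\tau_F=p^{|F|}\big(1+n_1s_1/p+n_2s_2/p^2+n_3s_3/p^3+O(|s|^2)\big).$$
Identifying $v$ with $v'$ preserves the numbers of edges and triangles, and creates $\deg(v)\deg(v')$ copies of $P_3$. Summing over $v,v'$ gives $4|H_i||H_j|$. Thus $D=D(u^*)+\kappa s_2/p^2+O(|s|^2)$.
\end{proof}

\subsection{Lattice points near the surface $\Psi=x$}
\begin{proof}[Proof of Proposition \ref{res}]
By hypercontractivity we may assume that $|\tilde x|\le n^{\eps/2}$. Put $(y,y')=(z_3,z_2)$ if $c\ge1$, and $(y,y')=(z_2,z_3)$ if $c=0$. By Lemma \ref{shape}, there is a positive constant multiple $\nu$ of $n^{h-3}$ such that $\partial\Psi/\partial y=\nu(1+O(n^{\eps-1}))$ whenever $u=u^*+O(n^{\eps-1})$. In the coordinates $\gamma$, the same lemma gives $\partial\Psi/\partial\gamma_1=\Theta(n^{h-2})$, while the other two partial derivatives are $O(n^{h-3})$.

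\emph{Step 1: the base point and the slopes.} Near the origin of the line $\gamma_2=\gamma_3=0$ there is a unique point $z^0$ with $\Psi(z^0)=x$. By \eqref{split} with $j=2$, at this point
$$\gamma_1/\sigma_1=\tilde x+O(n^{\eps-1/2}),\qquad \sigma_1\,\partial\Psi/\partial\gamma_1=(1+o(1))\sigma.$$
Define $\lambda=n\gamma_1(z^0)/(Np)$. It has the stated asymptotics and derivative. By \eqref{affine},
$$z^0=\Big(Np\big(1+\tfrac\lambda n\big),\ N(n-2)p^2\big(1+\tfrac{2\lambda}n\big),\ \tfrac13N(n-2)p^3\big(1+\tfrac{3\lambda}n\big)\Big).$$
For bounded $\lambda$, Lemma \ref{shape} gives at $z^0$
$$\Big(z_i\frac{\partial\log\Psi}{\partial z_i}\Big)_{i=1}^3=\Big(a+\frac{2\kappa}n,\ b-\frac\kappa n,\ c\Big)+O(n^{-2}).$$
Let $\rho_1'=(\partial\Psi/\partial z_1)/(\partial\Psi/\partial y)$ and $\rho_2'=(\partial\Psi/\partial y')/(\partial\Psi/\partial y)$, evaluated at $z^0$. Comparing the last two displays with \eqref{slopes}, we find for bounded $\lambda$ that
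\begin{equation}\label{close}
\rho_1'=\rho_1+O(n^{-1}),\qquad \rho_2'=\rho_2+O(n^{-2}).
\end{equation}

\emph{Step 2: coordinates on the surface.} Put $\xi=\big((z_1-z_1^0)/n^{1/2},\,(y'-y'(z^0))/n^{3/2}\big)$. The derivative bounds and \eqref{affine} show that $\xi=O(n^\eps)$ on $\cZ_x$. Each $\xi$ allows $O(n^{2\eps})$ values of $y$. So $|\cZ_x|=O(n^{2+4\eps})$, and the error in \eqref{smoothed} is $o(1/\sigma)$.

Let $y^*(\xi)$ be the real solution of $\Psi=x$ near $y(z^0)$. In the coordinates $u$ this implicit function has bounded derivatives of each order, and its two arguments move by $O(n^{-3/2}|\xi|)$. Taylor's theorem gives
\begin{equation}\label{taylor}
y^*(\xi)=y(z^0)-n^{1/2}\rho_1'\xi_1-n^{3/2}\rho_2'\xi_2+Q(\xi)+O(n^{-3/2}|\xi|^3),
\end{equation}
where $Q$ is a real quadratic form with bounded coefficients.

On the surface, $(\gamma_2/\sigma_2,\gamma_3/\sigma_3)=L\xi+O(n^{-1})$ for a matrix $L$ which tends to an invertible limit. Indeed, in the coordinates $u$ the limiting tangent plane has normal $(a/p,b/p^2,c/p^3)$. The line $\gamma_2=\gamma_3=0$ has limiting direction $(1,2p,3p^2)$, which is transverse to that plane. Let
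$$\G(\xi)=\frac{|\det L|}{2\pi}e^{-|L\xi|^2/2}.$$
The change of variables \eqref{affine} has determinant $1$. So on the surface the measures $dz_1\,dy'/(\partial\Psi/\partial y)$ and $d\gamma_2\,d\gamma_3/(\partial\Psi/\partial\gamma_1)$ agree. It follows that $n^2\sigma/\nu=(1+o(1))\sigma_1\sigma_2\sigma_3|\det L|$. Hence, for $\xi=O(n^\eps)$ and $y-y^*(\xi)=O(n^{2\eps})$,
$$\frac\sigma\nu\,w(z)=(1+o(1))\,\N(\tilde x)\,n^{-2}\G(\xi).$$

\emph{Step 3: the local limit law.} In the same range, $\Psi(z)-x=\nu(y-y^*(\xi))+O(\nu n^{3\eps-1})$. Sum \eqref{smoothed} over $y$ first, restoring the negligible Gaussian tails. By Poisson summation,
$$\sum_{y\in\Z}\frac\nu\omega\N\Big(\frac{\nu(y-y^*)}\omega\Big)=\sum_{\ell\in\Z}q^{\ell^2}\ee(\ell y^*),\qquad q=e^{-2\pi^2\omega^2/\nu^2}.$$
Since $\omega=\Theta(\nu)$, the number $q$ is bounded away from $0$ and $1$. We obtain
\begin{equation}\label{theta}
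\sigma\Pr[X_H=x]=\N(\tilde x)\sum_{\ell\in\Z}q^{\ell^2}M_\ell(x)+o(1),\qquad M_\ell(x)=n^{-2}\sum_{\substack{(z_1,y')\in\Z^2\\|\xi|\le n^\eps}}\G(\xi)\ee(\ell y^*(\xi)).
\end{equation}
Here $|M_\ell|\le M_0=1+o(1)$. This proves the first assertion of the proposition.

\emph{Step 4: resonance.} Now let $\tilde x$ be bounded, and fix $\ell\ge1$. Put $\G_\ell=\G\cdot\ee(\ell Q)$. Insert \eqref{taylor} into $M_\ell$ and apply Poisson summation on $\Z^2$. If $(m_1,m_2)$ is an integer point nearest to $(\ell\rho_1',\ell\rho_2')$, this gives
$$|M_\ell(x)|=\Big|\widehat{\G_\ell}\big(n^{1/2}(\ell\rho_1'-m_1),\ n^{3/2}(\ell\rho_2'-m_2)\big)\Big|+o(1).$$
The functions $\G_\ell$ lie in a compact family of complex Gaussians. Their Fourier transforms are again complex Gaussians, so they vanish nowhere and decay uniformly. By \eqref{close}, $M_\ell\to0$ if $R_\ell\to\infty$, and $|M_\ell|=\Omega(1)$ if $R_\ell=O(1)$. Since $M_{-\ell}=\overline{M_\ell}$, part (1) follows from \eqref{theta}.

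For part (2), replace $x$ by $x+i$ with $0\le i<\nu$. At a given pair $(z_1,y')$, this changes $\xi$ by $O(n^{-1})$ and changes $y^*$ by $i/\nu+o(1)$. So $M_{\ell'}(x+i)=\ee(\ell'i/\nu)M_{\ell'}(x)+o(1)$ for each fixed $\ell'$. By \eqref{theta},
$$\frac1\nu\sum_{0\le i<\nu}\Delta(x+i)\ee(-\ell i/\nu)=\N(\tilde x)q^{\ell^2}M_\ell(x)+o(1).$$
The right side has modulus $\Omega(1)$ when $R_\ell=O(1)$.
\end{proof}

\subsection{Matchings}
\begin{proof}[Proof of Proposition \ref{match}]
Here $S_3=n^{h-5/2}$. By \eqref{split} with $j=3$, $X_H$ is within $O(n^{h-5/2})$ in $L^2$ of $G_3$, which is a function of $z_1$. With probability $3/4$ the edge count $z_1$ lies in a set of $O(n)$ integers. Chebyshev's inequality now gives the second assertion.

On the box $|\gamma_i|\le n^\eps\sigma_i$, consecutive values of $G_3$ differ by $\Theta(n^{h-2})$. If $H=2K_2$, then $X_H=\binom{z_1}2-z_2=G_3-\gamma_2$. So $x$ determines at most one pair $(z_1,z_2)$ in the box. Lemma \ref{joint} gives the probability of this pair, which is $O(n^{-5/2})$.

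Suppose that $H$ has at least three edges. On the box $\Psi-G_3=O(n^{h-5/2+\eps})$, so $z_1$ is constant on $\cZ_x$. Lemma \ref{shape} with $b=c=0$ shows that $-\partial\Psi/\partial z_2=\Theta(\omega)$ and $\partial\Psi/\partial z_3=o(\omega)$ there.

Group the points of $\cZ_x$ by the integer $i=\lfloor\gamma_3\rfloor$. Within a group, $z_2$ determines $z_3$, and changing $z_2$ by $m$ changes $z_3$ by $O(|m|)$. So the values of $\Psi$ in a group are $\Omega(\omega)$-separated. The group therefore has $O(n^{2\eps})$ points, and contributes $O(n^{-4}\omega^{-1}\N(i/\sigma_3))$ to \eqref{smoothed}. Summing over $i$, the main term is $O(n^{-5/2}/\omega)=O(n^{3/2-h})$. Since $|\cZ_x|=O(n^{3/2+3\eps})$, the error term is smaller.
\end{proof}

\appendix
\section{Proof of Lemma \ref{var}}\label{appA}
Write $\xi_S=\prod_{f\in S}\xi_f$. The variance is a sum of bounded terms
$$\operatorname{Cov}\big(\xi_{A_1\setminus\{e\}}\xi_{A_2\setminus\{e\}},\ \xi_{A_3\setminus\{e'\}}\xi_{A_4\setminus\{e'\}}\big),$$
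where $A_1,A_3\in\mathcal A$, $A_2,A_4\in\mathcal A'$, $e\in A_1\cap A_2$ and $e'\in A_3\cap A_4$. Consider a nonzero term. Since the variables have mean zero, every edge of the union lies in at least two of the $A_i$. Hence so does every vertex.

Suppose that every vertex lies in exactly two. The ends of $e$ lie in $A_1$ and $A_2$. Any edge at a vertex of this kind must lie in both $A_1$ and $A_2$, so its other end is of the same kind. By connectivity, $A_1\cup A_2$ is vertex-disjoint from $A_3\cup A_4$. Then the covariance is zero, a contradiction.

So some vertex lies in at least three of the $A_i$, and the union has at most $v(F)+v(F')-1$ vertices. There are $O(w^{v(F)+v(F')-1})$ such terms. \qed

\section{Proof of Lemma \ref{joint}}\label{appB}
The approach follows \cite{SSZ}. Suppose that the counts differ from $m$, and let $F$ be the first graph at which they differ. By Lemma \ref{factors}, $\gamma_F-\gamma_F(m)=X_F-m_F$ is a nonzero integer. Hence
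$$\Pr[X_F=m_F\text{ for all }F\in\mathcal D]=\int_{[-1/2,1/2]^{\mathcal D}}\E\,\ee\Big(\sum_F\theta_F(\gamma_F-\gamma_F(m))\Big)\,d\theta.$$

Set $\theta_F=0$ for $F\notin\mathcal D$, and put $\Lambda_j=n^{j/2}\max_{F\in\C_j}|\theta_F|$. If some $\Lambda_j\ge n^\eps$, choose $j\in\{2,3,4\}$ maximizing $\Lambda_jn^{\eps j/10}$. Lemma \ref{decay} applies at this level, with the higher levels as $Y$. So the integrand is negligible.

Otherwise put $Z=2\pi\sum_F\theta_F\gamma_F$ and $\psi(s)=\E e^{isZ}$ for $0\le s\le1$. Let $\partial_e$ denote the derivative in $\chi_e$. Then $Z=\sum_e\chi_eZ_e$, where $Z_e=2\pi\sum_F\theta_F\partial_e\gamma_F/|F|$ does not depend on $x_e$. Both $Z_e$ and $\partial_eZ$ have norm $O(n^{\eps-1})$. Averaging over $x_e$ gives
$$\E[\chi_eZ_ee^{isZ}]=is\,p(1-p)\E[Z_e\,\partial_eZ\,e^{isZ}]+O(\E|Z_e||\partial_eZ|^2).$$
The variable $p(1-p)\sum_eZ_e\,\partial_eZ$ has mean $\Var Z$. By Lemma \ref{var} its variance is $O(n^{4\eps-1})$. Summing over $e$, we obtain
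$$\psi'(s)=-s\Var(Z)\psi(s)+O(n^{2\eps-1/2}).$$
Therefore $\psi(1)=e^{-\Var(Z)/2}+O(n^{2\eps-1/2})$, where $\Var Z=4\pi^2\sum_F\theta_F^2\sigma_F^2$.

Since $|\mathcal D|\le9$, the region where all $\Lambda_j<n^\eps$ has volume $O(n^{9\eps}\prod_F\sigma_F^{-1})$. Integrating over it gives the Gaussian main term with error $O(n^{11\eps-1/2}\prod_F\sigma_F^{-1})$. This suffices because $\eps\le1/100$. \qed

\end{document}
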